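\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\X{\mathbb X}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\bv{\mathbf v}
\def\bK{\mathbf K}
\def\eps{\varepsilon}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[A Non-Rosenthal Set with the Schur Property]{A Non-Rosenthal Set with the Schur Property and the Role of Uniform Continuity in Loomis' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a set $\Lambda$ of integers such that $C_\Lambda(\T)$ has the Schur property while $L^\infty_\Lambda(\T)$ contains $\ell^\infty$. This answers in the negative the question whether $\Lambda$ must be a Rosenthal set when $C_\Lambda(\T)$ does not contain $c_0$. On the line, we obtain a closed discrete set whose almost periodic functions form a Schur space, and whose bounded continuous functions form a space containing $\ell^\infty$.
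\end{abstract}

\maketitle

\section{Introduction}
Two facts underlie the spectral theory of almost periodicity. By a theorem of Loomis \cite{loo}, a bounded uniformly continuous scalar function with countable spectrum is almost periodic. By the work of Kadets \cite{kad} and its extensions, the only obstruction to the vector-valued version is the presence of the space $c_0$. The consequences for evolution equations are described in \cite{abhn}.

\medskip
It is natural to ask when the hypothesis of uniform continuity can be dropped. This was the program of Minh \cite{min}, which is our starting point. It cannot be carried out without further assumptions. Kahane \cite{kah} had found bounded mean-periodic functions that are not almost periodic. Basit and G\"unzler \cite{bg} gave counterexamples to the statements of \cite{min} on reduced spectra, and they report a corrigendum restoring uniform continuity. What remains is to decide whether, here too, $c_0$ is the only obstruction.

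\medskip
For periodic functions this is a well-known problem on thin sets. A set $\Lambda\subset\Z$ is a {\it Rosenthal set} if $L^\infty_\Lambda(\T)=C_\Lambda(\T)$, that is, if Loomis' theorem holds for all bounded measurable functions with spectrum in $\Lambda$. Rosenthal \cite{ros} found such sets that are not Sidon. If $\Lambda$ is a Rosenthal set, then $C_\Lambda(\T)$ is a separable dual space, so it does not contain $c_0$. The question of the converse goes back to the work of Lust-Piquard \cite{lp1,lp2}, and is recorded as open in \cite[Section 5]{llqr}. Several results point towards a positive answer. If $C_\Lambda$ does not contain $c_0$, then $\Lambda$ is a Riesz set (Lust-Piquard, see \cite[Section 3]{llqr}). If $C_\Lambda$ has finite cotype, then $\Lambda$ is even a Sidon set \cite{bm}. The squares, the primes, Hilbert sets and various random sets have been shown to be non-Rosenthal by exhibiting $c_0$ in $C_\Lambda$ \cite{lp3,li,lqr}.

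\medskip
In this paper we show that the answer is negative. {\it There is a set $\Lambda\subset\Z$ such that $C_\Lambda(\T)$ has the Schur property and $L^\infty_\Lambda(\T)$ contains $\ell^\infty$} (Theorem \ref{the circle}). On the line the same phenomenon occurs among continuous functions with discrete spectrum (Theorem \ref{the line}). In particular, $C_\Lambda(\T)$ is a Schur space without the Radon--Nikod\'ym property. Without the requirement of translation invariance, such spaces are known from the work of Bourgain and Rosenthal \cite{br}.

\medskip
We begin with a criterion for the Schur property in terms of convolution equations (Proposition \ref{pro schur}). The main step is the construction of a bounded sequence of approximate solutions, with coefficients in an algebra of square-zero variables (Proposition \ref{pro states}). Section 4 supplies kernels that turn them into exact solutions. The main theorems are proved in Section 5, and Section 6 gives two consequences for evolution equations. The nilpotent variables are suggested by the failure of spectral synthesis discovered by Schwartz and Malliavin \cite{sch,mal}. The passage from the infinite torus to the circle is a classical device (see Meyer \cite{mey}). The proofs use only standard facts.

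\bigskip
We will use the following notation and terminology.
\begin{enumerate}
\item $\N=\{1,2,\dots\}$, $\T=\R/\Z$, $\Z_q=\Z/q\Z$.
\item $BC(\R)$ and $BUC(\R)$ are the spaces of bounded continuous and of bounded uniformly continuous complex functions. A subscript $\Lambda$ on a function space denotes the functions whose spectrum (the support of the Fourier transform) lies in $\Lambda$.
\item A Banach space has the {\it Schur property} if its weakly null sequences are norm null. Such a space does not contain $c_0$. ``Contains'' always means ``contains an isomorphic copy of''.
\item On an abelian group, $\tau_yf(z)=f(z+y)$. Unless stated otherwise, a {\it measure} is a finite sum $\mu=\sum\mu_y\tau_y$, regarded as an operator, with $\|\mu\|=\sum\|\mu_y\|$. We write $1$ for $\tau_0$. A measure is {\it symmetric} if its coefficients are real and $\mu_{-y}=\mu_y$.
\item $E$ is the real space $\ell^1$, with unit vectors $\bv_1,\bv_2,\dots$. We put $\bv_0=0$.
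\end{enumerate}

\section{A Criterion for the Schur Property}

\begin{proposition}\label{pro schur}
Let $G$ be a compact metrizable abelian group and $\Gamma\subset\widehat G$. Suppose that for every nonempty open $U\subset G$ there is a constant $C_U>0$ with the following property. For every nonempty open $V\subset G$ there are measures $\sigma$ on $U\cup(-U)$, $\nu$ on $V\cup(-V)$ and $\mu$ on $G$ such that
$$
\|\sigma\|\le16,\qquad\|\nu\|\le C_U,\qquad\|\mu\|\le1/4,
$$
and $1-\sigma-\nu-\mu$ annihilates all but finitely many characters in $\Gamma$. Then $C_\Gamma(G)$ has the Schur property.
\end{proposition}
\begin{proof}
Otherwise there are a weakly null sequence $(g_n)$ in $C_\Gamma(G)$ and points $z_n\to z$ with $\|g_n\|=|g_n(z_n)|=1$. Let $\eps>0$. The closed sets $\{\sup_{n\ge N}|g_n|\le\eps\}$ cover $G$, so by Baire's theorem the union $O$ of their interiors is dense. Choose $a$ in $(O-z)\cap(z-O)$. Then $a$ has an open neighborhood $U_\eps$ such that, for all large $n$,
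$$
|g_n(z_n\pm u)|\le\eps,\qquad u\in U_\eps .
$$
Take $U=U_{1/64}$, and then $V=U_{1/(4C_U)}$. The operator $1-\sigma-\nu-\mu$ has finite rank on $C_\Gamma(G)$, so it maps $(g_n)$ to a norm null sequence. Evaluating at $z_n$ gives $1\le3/4+o(1)$, a contradiction.
\end{proof}

\begin{remark}
We have to satisfy these equations and still leave room for many bounded functions. To do so we will make $\sigma$ act approximately as an element $A$ of an auxiliary algebra, with $1-A$ nilpotent, and $\nu$ as $1-A$. The nilpotent parts of our functions will be very small. This makes $\|\nu\|$ large, but by an amount that depends only on $U$.
\end{remark}

\section{Functions with Nilpotent Coefficients}
\subsection{The setting}
Let $x_1,x_2,\dots$ be commuting variables with $x_m^2=0$. For a finite set $I\subset\N$ put $x^I=\prod_{m\in I}x_m$. Let $\cR$ be the real Banach algebra of sums $\sum a_Ix^I$, with norm $\sum|a_I|$. Let $E[x]$ be the $\cR$-module defined in the same way with $a_I\in E$. From now on measures may have coefficients in $\cR$. The map
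$$
\ev\Big(\sum a_Ix^I\Big)=\sum a_I
$$
is a linear contraction. It is not multiplicative, but $\ev(ab)=\ev(a)\ev(b)$ when $a$ and $b$ involve disjoint sets of variables.

Consider a product $G=\prod_{k\ge1}H_k$ of tori $H_k=\T^{M_k}$, with subgroups $G_n=\prod_{k\le n}H_k$ and $G^n=\prod_{k>n}H_k$. Functions on $G_n$ are also regarded as functions on the larger products. Let $0=n_0<n_1<\cdots$. The indices $n_{t-1}<k\le n_t$ form {\it round} $t$. For such $k$ put
$$
Z_k=\{z\in H_k:3^tz=0\}\cong\Z_{3^t}^{M_k},\qquad Q_k=[0,3^{-t})^{M_k},
$$
and let $e_{k,1},\dots,e_{k,M_k}$ be the standard generators of $Z_k$. Each coset of $Z_k$ meets $Q_k$ in one point.

Each index $k$ has a {\it color} $m(k)\in\N\cup\{0\}$. It is {\it passive} if $m(k)=0$, and {\it active} otherwise. For an active index $k$ of round $t$ we assume that $M_k$ is even and that a {\it shift} $y_k\in G_{k-1}$ with $3^ty_k=0$ is given. We put
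$$
\kappa_k=\sum_{j=1}^{M_k}(-1)^j\big(\tau_{e_{k,j}+y_k}+\tau_{-e_{k,j}-y_k}\big).
$$
This symmetric measure annihilates every $Z_k$-invariant function. All these data are arbitrary in this section, and the constants obtained will not depend on them.

\subsection{Trees, increments and states}
If $d$ is a function on $G_n$ and $z\in H_n$, then $d(z)$ denotes the function on $G_{n-1}$ obtained by fixing the last coordinate.

\begin{definition}
There is one {\it tree} of depth $0$. A tree $\cT$ of depth $n\ge1$ consists of a {\it top set} $B\subset H_n$ and of trees $\cT(z)$, $z\in H_n$, of depth $n-1$, such that $\cT(z)=\cT(z')$ whenever $z,z'\notin B$ and $z-z'\in Z_n$. It has {\it width at most} $L$ if $B$ has at most $L$ points in each coset of $Z_n$ and every $\cT(z)$ has width at most $L$. There is no condition at depth $0$.
\end{definition}

The {\it join} of finitely many trees is defined recursively, by taking the union of the top sets and joining the subtrees at each $z$. Its width is at most the sum of the widths. Trees of depth $n$ can be translated by elements of $G_n$, and this preserves the width.

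For finite $I\subset\N$ let $E_I$ be the space of sums $\sum_{J\subset I}a_Jx^J$ with $a_J\in E$. If $d$ takes values in $E_I$, we write $d_J$ for its coefficients and $d|_{I'}=\sum_{J\subset I'}d_Jx^J$. We say that $d$ is {\it bounded by} $R$ if each coefficient is. We abbreviate $I\setminus\{m\}$ to $I-m$.

\begin{definition}
Let $d:G_n\to E_I$, $B\subset H_n$ and $c=m(n)$. If $c\notin I$, we call $d$ {\it $B$-regular} when $d(z)=0$ for $z\notin B$. If $c\in I$, we call $d$ $B$-regular when, for $z\notin B$, the function
$$
(d-x_c\kappa_nd)(z)
$$
takes values in $x_cE_I$ and depends only on the coset $z+Z_n$.

Let $\cT$ be a tree of depth $n$, with top set $B$ if $n\ge1$. We call $d$ a {\it $\cT$-increment} if $n=0$, or if $d$ is $B$-regular and each $d(z)$ is a $\cT(z)$-increment.
\end{definition}
In both cases, regularity implies that the coefficients $d_J$ with $c\notin J$ vanish off $B$.

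We are going to construct functions $\xi^t_J:G_{n_t}\to E$ by induction on $t$, starting from $\xi^0_J=0$. For a given $I$, and $n$ in round $t$, put
$$
\beta_n=\sum_{J\subset I}\xi^{t-1}_Jx^J .
$$
This function does not depend on the $n$th coordinate.

\begin{definition}
A function $\eta:G_n\to E_I$ is a {\it $\cT$-state} if $n=0$, or if $\eta-\beta_n$ is $B$-regular and each $\eta(z)$ is a $\cT(z)$-state.
\end{definition}
For $n\le n_t$ this notion involves only $\xi^0,\dots,\xi^{t-1}$.

\begin{lemma}\label{lem perm}
\begin{enumerate}
\item The $\cT$-increments form a linear space. The difference of two $\cT$-states is a $\cT$-increment.
\item States and increments remain so if the tree is joined with another tree, and under the maps $d\mapsto d|_{I'}$.
\item A translate of an increment is an increment for the translated tree.
\item If $m\in I$ and $d$ is $B$-regular with values in $E_{I-m}$, then $x_md$ is $B$-regular with values in $E_I$.
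\item If $\sum_{J\subset I}\xi^{t-1}_Jx^J$ is a state on $G_{n_{t-1}}$, then it is a state on $G_n$ for $n_{t-1}\le n\le n_t$, with the same bound on the width.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertions (1)--(3) follow from the definitions by induction on $n$. Assertion (4) is clear if $m(n)\ne m$. If $m(n)=m$, it holds because $d$ vanishes off $B$ and $x_m^2=0$. For (5), use empty top sets at the new levels.
\end{proof}

\subsection{A bounded sequence of states}

\begin{proposition}\label{pro states}
There are increasing sequences of absolute constants $L_h,R_h\ge1$ $(h\ge0)$ and functions $\xi^t_I:G_{n_t}\to E$, constant on the cubes of the grid of side $3^{-t}$, such that
\begin{equation}\label{main term}
\xi^t_\emptyset=\sum_{s=1}^t(\bv_s-\bv_{s-1})\,1_{Q_1\times\dots\times Q_{n_s}},
\end{equation}
and such that, for all $t$ and $I$, the function $\sum_{J\subset I}\xi^t_Jx^J$ is bounded by $R_{|I|}$ and is a state for a tree of width at most $L_{|I|}$.
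\end{proposition}
\begin{proof}
We use induction on $t$ and, for fixed $t$, on $h=|I|$. To obtain step functions, carry out the construction below on the finite group $\{z\in G_{n_t}:3^tz=0\}$, and extend functions and trees by rounding all coordinates down to multiples of $3^{-t}$. This is legitimate because rounding commutes with the translations involved, maps cosets of $Z_k$ bijectively onto cosets, and respects the sets $Q_k$ and the functions of earlier rounds.

The function (\ref{main term}) takes only the values $\bv_0,\dots,\bv_t$. It is a state for the tree whose top sets at each level $n$ are all equal to $Q_n$. So we take $L_0=R_0=1$.

Let $h\ge1$ and put
$$
L=hL_{h-1},\quad L'=2L(L+1),\quad R'=4LR_{h-1},\quad L_h=L+hL',\quad R_h=hR'.
$$
Call $\eta=\sum_{J\subsetneq I}\eta_Jx^J$ a {\it partial $\cT$-state} if $\eta|_{I-m}$ is a $\cT$-state for each $m\in I$. The coefficients $\xi^t_J$, $J\subsetneq I$, form a partial state for a tree of width at most $L$. It is therefore enough to prove the following claim, and to apply it with $n=n_t$ and $d_m=0$.

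\medskip\noindent
{\bf Claim.} {\it Let $n\le n_t$. Let $\eta$ be a partial $\cT$-state on $G_n$, bounded by $R_{h-1}$, where $\cT$ has width at most $L$. Let $\cS_m$, $m\in I$, be trees of depth $n$ and width at most $L'$. Then there are a completion $\tilde\eta=\eta+\eta_Ix^I$ and a tree $\cU$ of width at most $L_h$ with the following property. Whenever $d_m$, $m\in I$, are $E_{I-m}$-valued $\cS_m$-increments bounded by $R'$, the function
$$
\tilde\eta+\sum_{m\in I}x_md_m
$$
is a $\cU$-state whose coefficient of $x^I$ is bounded by $R_h$.}

\medskip
For $n=0$ take $\eta_I=0$. Let $n\ge1$ and assume the claim for $n-1$. Let $B$ be the top set of $\cT$. As the top set $B^*$ of $\cU$ take the union of $B$ and the top sets of the $\cS_m$. For $z\in B^*$, define $\tilde\eta(z)$ and $\cU(z)$ by applying the claim to $\eta(z)$, $\cT(z)$ and $\cS_m(z)$. The functions $x_md_m$ are $B^*$-regular by Lemma \ref{lem perm}. It remains to treat the points $z\notin B^*$, in such a way that $\tilde\eta-\beta_n$ is $B^*$-regular. Put $c=m(n)$.

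Suppose first that $c\notin I$. For $z\notin B^*$ all $d_m(z)$ vanish, and $\eta(z)$ agrees with $\beta_n$ in the coefficients $J\subsetneq I$. Put $\tilde\eta(z)=\beta_n$. By the induction on $t$ and Lemma \ref{lem perm}(5), $\beta_n$ is bounded by $R_h$ and is a state on $G_{n-1}$ for a tree of width at most $L_h$. Take this tree as $\cU(z)$.

Suppose now that $c\in I$. Fix a coset $\Omega$ of $Z_n$ not contained in $B^*$, and a point $z_*\in\Omega\setminus B^*$. The function $(\eta-\beta_n)|_{I-c}$ vanishes off $B$. Put
$$
g=\kappa_n\big((\eta-\beta_n)|_{I-c}\big).
$$
The points $\pm e_{n,j}$ are distinct. Hence, for $z\in\Omega$, the function $g(z)$ is a sum of at most $L$ terms
$$
\pm\tau_{\pm y_n}\big(\eta(u)-\beta_n\big)|_{I-c},\qquad u\in B\cap\Omega .
$$
Let $\cS$ be the join of the translates by $\pm y_n$ of the trees $\cT(u)$, $u\in B\cap\Omega$, and of the tree of $\beta_n|_{I-c}$. Its width is at most $L'$. For every $z\in\Omega$, the function $g(z)-g(z_*)$ is an $\cS$-increment bounded by $R'$.

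Since $\eta$ is a partial state, the identity
\begin{equation}\label{extend}
\tilde\eta(z)=\tilde\eta(z_*)+x_c\big(g(z)-g(z_*)\big),\qquad z\in\Omega\setminus B^*,
\end{equation}
already holds in all coefficients $J\subsetneq I$. Apply the claim to $\eta(z_*)$ and $\cT(z_*)$, with the tree $\cS$ for the color $c$ and the trees $\cS_m(z_*)$ for the colors $m\ne c$. This gives $\tilde\eta(z_*)$ and a tree $\cU_*$. For $z\in\Omega\setminus B^*$ define $\eta_I(z)$ by (\ref{extend}), and put $\cU(z)=\cU_*$.

For these $z$ we have $d_c(z)=0$, because $d_c$ takes values in $E_{I-c}$. This is the point that keeps errors from accumulating. It gives
$$
\tilde\eta(z)+\sum_{m\in I}x_md_m(z)=\tilde\eta(z_*)+x_c\big(g(z)-g(z_*)\big)+\sum_{m\ne c}x_md_m(z).
$$
As $\cS_m(z)=\cS_m(z_*)$, the right side is a $\cU_*$-state with the required bound. Finally,
$$
(1-x_c\kappa_n)(\tilde\eta-\beta_n)=\tilde\eta-\beta_n-x_cg .
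$$
By (\ref{extend}) this is constant on $\Omega\setminus B^*$, and its coefficients with $c\notin J$ vanish there. So $\tilde\eta-\beta_n$ is $B^*$-regular, and the claim follows.
\end{proof}

\subsection{Estimates}
Put $\lambda_m=\big(10\cdot4^m(2L_m)^mR_m\big)^{-1}$ and $\lambda^I=\prod_{m\in I}\lambda_m$. There are $2^{m-1}$ sets $I$ with maximum $m$, and they satisfy $|I|\le m$ and $\lambda^I\le\lambda_m$. Hence $\sum_{I\ne\emptyset}\lambda^IR_{|I|}\le1/20$, and
$$
W_j=\sum_I2\lambda^IR_{|I|}(2L_{|I|})^j<\infty\qquad\text{for every }j\ge0 .
$$
Let $W_j(m)$ be the same sum over the sets $I\not\subset\{1,\dots,m\}$. It tends to $0$ as $m\to\infty$. Define $E[x]$-valued step functions, and measures for active $k$, by
$$
X^t=\sum_I\lambda^I\xi^t_Ix^I,\qquad\nu_k=\frac{\kappa_k}{2M_k\lambda_{m(k)}} .
$$
Then
\begin{equation}\label{close}
\|\ev X^t-\xi^t_\emptyset\|_\infty\le1/20,\qquad\|\nu_k\|=1/\lambda_{m(k)} .
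\end{equation}
For a finite set $\Pi$ of passive indices put $Z_\Pi=\prod_{k\in\Pi}Z_k$ and
$$
N_\Pi(S)=\sup_{z\in G}\sum_{w\in Z_\Pi}\|S(z+w)\| .
$$

\begin{proposition}\label{pro est}
Let $1\le t\le T$ and $S=X^T-X^{t-1}$. Let $\Pi$ consist of $j$ passive indices not exceeding $n_t$.
\begin{enumerate}
\item $N_\Pi(S_I)\le2\lambda^IR_{|I|}(2L_{|I|})^j$ for each $I$. In particular $N_\Pi(S)\le W_j$.
\item If $k\le n_t$ is active, of color $m$, then $N_\Pi\big((\nu_k-x_m)S\big)\le3W_{j+2}/(\lambda_mM_k)$.
\item If $T=t$ and $n=n_t$ is passive, then $\int_{H_n}\|S(z)\|_\infty\,dz\le W_1/|Z_n|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $I$, and put $L=2L_{|I|}$, $R=2R_{|I|}$ and $d=\sum_{J\subset I}(\xi^T_J-\xi^{t-1}_J)x^J$. Fix the coordinates beyond $n_t$. By Lemma \ref{lem perm}, $d$ is then an increment on $G_{n_t}$, bounded by $R$, for a tree of width at most $L$. Now fix the remaining coordinates one at a time, from the last to the first. At a passive index, all but at most $L$ points of each coset make the remaining function vanish identically. This proves (1) and (3).

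For (2), write $\kappa=\kappa_k$ and $M=M_k$. Let $d'=d_{I-m}$ if $m\in I$, and $d'=0$ otherwise. The coefficient of $x^I$ in $(\nu_k-x_m)S$ is
$$
\frac{\lambda^I}{2M\lambda_m}\,F,\qquad F=\kappa d_I-2Md' .
$$
Fix the coordinates beyond $k$. Then $d$ is $B$-regular, for a set $B$ with at most $L$ points in each coset of $Z_k$. By a {\it term} we mean a function $\pm\tau_yd_J(u)$ on $G_{k-1}$, where $u\in H_k$, $y\in G_{k-1}$ and $J\subset I$.

By regularity, $d'$ vanishes off $B$ and $d_I-\kappa d'=w+w'$, where $w$ is $Z_k$-invariant and $w'$ vanishes off $B$. On each coset we may take for $w$ one of the values of the left side. So each $w'(u)$ is a sum of at most $2(L+1)$ terms. As $\kappa w=0$,
$$
F=\kappa w'+(\kappa^2-2M)d' .
$$
In the expansion of $\kappa^2-2M$, each element of $Z_k$ occurs at most twice as the last coordinate of a translation. Therefore each $F(z)$ is a sum of at most $2L(L+1)+2L\le6L^2$ terms. Apply the count used for (1) to the indices of $\Pi$ above $k$ and then, in each term, to those below $k$. We get $N_\Pi(F)\le6L^{j+2}R$. Summing over $I$ proves (2).
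\end{proof}

\section{Kernels on Finite Groups}
\subsection{Exact and approximate eigenfunctions}
Let $q\ge3$ be odd. On $\Z_q^M$, with standard generators $e_j$, consider the operator
$$
\Delta\phi(z)=\frac1{2M}\sum_{j=1}^M\big(\phi(z+e_j)+\phi(z-e_j)\big).
$$
Let $\chi_i$ be the indicator of the set of $z\in\{0,\pm1\}^M$ with exactly $i$ nonzero coordinates. These functions have disjoint supports, and $\chi_0$ is the indicator of the origin.

\begin{lemma}\label{lem eigen}
Let $a\in[-1/3,1/3]$. There are real functions $\phi_{M,a}$ on $\Z_q^M$ and real numbers $a_M$ such that $\Delta\phi_{M,a}=a_M\phi_{M,a}$ and, as $M\to\infty$,
$$
a_M\to a,\qquad\Big\|\phi_{M,a}-\sum_{i\ge0}a^i\chi_i\Big\|_\infty\to0 .
$$
For large $M$, the function $\phi_{M,a}$ is orthogonal to all functions of $z_1+\dots+z_M$.
\end{lemma}
\begin{proof}
Write $c(u)=\cos(2\pi u/q)$. Let $\mathbb E$ be the expectation for the strictly positive probability $(1+2ac(u))/q$ on $\Z_q$. Then $\mathbb E\,c(nu)$ equals $1$ for $n=0$, equals $a$ for $n=\pm1$, and vanishes for the other $n\in\Z_q$. Choose $\theta\in\Z_q^M$ whose empirical distribution tends to this probability as $M\to\infty$, and put
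$$
\phi_{M,a}(z)=\frac1{M!}\sum_{\varpi}\prod_{j=1}^Mc(z_j\theta_{\varpi(j)}),
$$
the sum being over all permutations. Each product is an eigenfunction of $\Delta$, with eigenvalue $a_M=M^{-1}\sum_jc(\theta_j)\to a$.

Fix $b$. Any $b$ of the variables $\theta_{\varpi(j)}$ are asymptotically independent. This gives the stated convergence, uniformly over the $z$ with at most $b$ nonzero coordinates. For the other $z$, keeping only $b$ factors gives $|\phi_{M,a}(z)|\le\vartheta^b+o(1)$, where $\vartheta=\max_{n\ne0}\mathbb E|c(nu)|$, while $|\sum a^i\chi_i(z)|\le3^{-b}$. Since $q$ is odd, $\vartheta<1$, and we may let $b\to\infty$.

Finally, $\phi_{M,a}$ is a combination of characters with frequencies $(\pm\theta_{\varpi(j)})_j$. For large $M$ these vectors have both zero and nonzero entries, so none of them is constant.
\end{proof}

\begin{lemma}\label{lem jordan}
Let $B$ be an operator on a finite-dimensional real normed space $V$, all of whose eigenvalues are real. Let $v\in V$ satisfy $\sup_i4^i\|B^iv\|<\infty$, and let $\eps>0$. For all large $M$ there is $\phi:\Z_q^M\to V$ with
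$$
\Big\|\phi-\sum_{i\ge0}\chi_iB^iv\Big\|_\infty\le\eps,\qquad\|(\Delta-B)^i\phi\|_\infty\le\eps^i\quad(i\ge1).
$$
\end{lemma}
\begin{proof}
Decompose $v$ into generalized eigenvectors, and divide $\eps$ by their number. We may thus assume that $(B-a)^{r+1}v=0$, where necessarily $|a|\le1/4$ if $v\ne0$. For a polynomial $\psi$ we have
$$
\psi(B)v=\sum_{j\le r}\frac{\psi^{(j)}(a)}{j!}(B-a)^jv .
$$
Replace the derivatives by forward difference quotients of step $h>0$. The result has the form $\sum_{l=0}^r\psi(a+lh)w_l$, where the vectors $w_l\in\ker(B-a)^{r+1}$ depend on $h$ but not on $\psi$. The monomials are bounded in $C^{r+1}[-1/3,1/3]$. Hence $\sum_l(a+lh)^iw_l\to B^iv$ as $h\to0$, uniformly in $i\ge0$.

Put $\phi=\sum_l\phi_{M,a+lh}w_l$ and $D=\Delta-B$. Let first $M\to\infty$ and then $h\to0$. By Lemma \ref{lem eigen}, both $\phi-\sum\chi_iB^iv$ and $\Delta\phi-\sum\chi_iB^{i+1}v$ tend to $0$ uniformly. Thus $D\phi\to0$. Since $\|D\|\le1+\|B\|$, we get $D^i\phi\to0$ for each fixed $i\ge1$.

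Moreover, $\prod_l(D-b_l)^{r+1}\phi=0$, where $b_l=(a+lh)_M-a\to0$. With $n=(r+1)^2$, this reads $D^n\phi=\sum_{i<n}c_iD^i\phi$, where $c_i\to0$. So for small $h$ and all large $M$ we have $\|D^i\phi\|_\infty\le\eps^i$ for $1\le i\le n$, and $\sum_{i<n}|c_i|\eps^{i-n}\le1$. The recurrence extends the estimate to all $i\ge1$.
\end{proof}

\begin{lemma}\label{lem tower}
Let $A\in\cR$ be a polynomial with constant term $1$. Let $q_i\ge3$ be odd and $\eps_i>0$, $i\in\N$. There are integers $M_i$ and $\cR$-valued functions $P_i$ on $\prod_{l\le i}\Z_{q_l}^{M_l}$, involving only the variables of $A$, such that
\begin{gather*}
\Big\|P_1-\sum_{j\ge0}(A/8)^j\chi_j\Big\|_\infty\le\eps_1,\qquad\|P_i-P_{i-1}\otimes\chi_0\|_\infty\le\eps_i\quad(i\ge2),\\
\|(\sigma_i-A)P_i\|_\infty\le\eps_i,\qquad\text{where }\ \sigma_i=\sum_{l\le i}2^{4-l}\Delta_l
\end{gather*}
and $\Delta_l$ is the operator $\Delta$ in the $l$th factor.
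\end{lemma}
\begin{proof}
Let $\eta_i=\min(1,\eps_i,\eps_{i+1})/8$, $P_0=1$ and $\sigma_0=0$. We obtain $P_i$ from Lemma \ref{lem jordan} with accuracy $\eta_i$, applied to
$$
v=P_{i-1},\qquad B_i=2^{i-4}(A-\sigma_{i-1}).
$$
Here $V$ is the space of functions on the first $i-1$ factors whose values are polynomials in the variables of $A$, with the supremum norm. The eigenvalues of $B_i$ are real, because $\sigma_{i-1}$ is symmetric and commutes with the nilpotent $A-1$.

The growth hypothesis holds for $B_1=A/8$. Since $B_{i+1}=-2(\Delta_i-B_i)$, we have $\|B_{i+1}^jP_i\|\le(2\eta_i)^j\le4^{-j}$ for $j\ge1$, so it holds at the next step too. The same estimate gives $\|P_{i+1}-P_i\otimes\chi_0\|_\infty\le2\eta_i+\eta_{i+1}\le\eps_{i+1}$. The last assertion follows from $\sigma_i-A=2^{4-i}(\Delta_i-B_i)$.
\end{proof}

\subsection{Kernels as measures on $G$}
For a measure $K$ on $G$ and a finite set $\Pi$ of passive indices, put
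$$
\|K\|_\Pi=\sum_{\Omega\in G/Z_\Pi}\ \max_{y\in\Omega}\|K_y\| .
$$
Thus $\|K\|_\emptyset=\|K\|$. Splitting measures into pieces carried by single cosets, we see that
\begin{equation}\label{mixed}
\|KS\|_\infty\le\|K\|_\Pi N_\Pi(S),\qquad\|KK'\|_{\Pi\cup\Pi'}\le\|K\|_\Pi\|K'\|_{\Pi'}\quad\text{if }\Pi\cap\Pi'=\emptyset .
\end{equation}

Suppose that the indices of $\Pi$ belong to rounds $t$ or later, and that $b\in G_{n_{t-1}}$ satisfies $3^tb=0$. Then $e_{k,j}\mapsto e_{k,j}+b$ defines an injective homomorphism $\iota:Z_\Pi\to G$. For a function $\phi$ on $Z_\Pi$ and $k\in\Pi$, define
$$
\phi^b=\sum_{z\in Z_\Pi}\phi(z)\tau_{\iota z},\qquad\Delta_k^b=\frac1{2M_k}\sum_j\big(\tau_{e_{k,j}+b}+\tau_{-e_{k,j}-b}\big).
$$
The measure $\phi^b$ is carried by at most $3^t$ cosets of $Z_\Pi$. Writing $\Delta_k$ for the operator $\Delta$ in the factor $Z_k$, we have
\begin{equation}\label{transplant}
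\|\phi^b\|_\Pi\le3^t\|\phi\|_\infty,\qquad\Delta_k^b\phi^b=(\Delta_k\phi)^b .
\end{equation}

\begin{lemma}\label{lem exact}
Let $n$ be a passive index of round $t$, let $b$ be as above, and let $\eps>0$. Let $\rho$ be a symmetric measure on a finite subgroup of $G_{n-1}$, with $\|\rho\|\le1/4$. If $M_n$ is large enough, there are real measures $\rho'$ and $K=1+\rho K'+K''$ on $G_n$ such that
$$
(\Delta_n^b-\rho')K=0,\qquad\|\rho'-\rho\|\le\eps,\qquad\|K'\|_{\{n\}}\le2\cdot3^t,\qquad\|K''\|_{\{n\}}\le\eps,
$$
and $K$ annihilates every character that is trivial on $H_n$.
\end{lemma}
\begin{proof}
Write $\rho=\sum_aa\,\pi_a$, where $a$ runs over the finitely many eigenvalues of $\rho$, and the $\pi_a$ are real, mutually orthogonal idempotent measures with sum $1$. Using Lemma \ref{lem eigen} with $q=3^t$ and $M=M_n$, put
$$
K=\sum_a\pi_a\phi_{M,a}^b,\qquad\rho'=\sum_aa_M\pi_a,\qquad K'=\sum_{i\ge1}\rho^{i-1}\chi_i^b .
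$$
Then $K''=\sum_a\pi_a(\phi_{M,a}-\sum_ia^i\chi_i)^b$. The $\pi_a$ do not depend on $M$, so the displayed assertions follow from (\ref{transplant}). If a character $\gamma$ is trivial on $H_n$, then $\gamma(\iota z)$ is a function of $z_1+\dots+z_M$. Hence $\phi^b_{M,a}\gamma=0$.
\end{proof}

\section{Bounded Functions on the Circle and on the Line}
\subsection{The infinite torus}
We identify $G$ with $\T^\N$ by listing the circle factors of $H_1,H_2,\dots$ in order. Characters are then finitely supported integer sequences $\gamma=(\gamma_i)$.

\begin{proposition}\label{pro torus}
The data of Section 3 can be chosen so that there are $E$-valued trigonometric polynomials $f_t$ on $G_{n_t}$, with spectra $\Gamma_t$, having the following properties, where $\Gamma=\bigcup_{t\ge1}\Gamma_t$.
\begin{enumerate}
\item $C_\Gamma(G)$ has the Schur property.
\item Every $\gamma\in\Gamma_t$ is nontrivial on $H_{n_t-1}$. There are integers $d_i\ge1$ with $|\gamma_i|\le d_i$ for all $\gamma\in\Gamma$.
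\item There is $z^*\in G$ such that, for every $T$,
$$
\Big\|\sum_{t\le T}f_t\Big\|_\infty\le2,\qquad\Big\|\sum_{t\le T}f_t(z^*)-\bv_T\Big\|\le\frac12 .
$$
\item There are nonempty open sets $O_t\subset H_{n_t}$ such that $\|f_t\|\le2^{-t}$ on $G_{n_t-1}\times O_t$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\it Step 1: Parameters.} Let $Y_t$ be the set of $y\in\T^\N$ with $3^ty=0$ and $y_i=0$ for $i\ge t$. These sets increase, and their union $Y$ is countable and dense. Choose $a_t,b_t\in Y_t$ and $1\le p(t)\le t$ so that each point of $Y$ occurs infinitely often as $a_t$, and each pair in $\N\times Y$ occurs infinitely often as $(p(t),b_t)$. Whatever the dimensions $M_k$, we have $a_t,b_t\in G_{n_{t-1}}$.

Put $j_t=\sum_{s\le t}(s+2)$, $w_t=W_{j_t}$, $\delta_t=2^{-t}/100$ and $\Theta_0=1$. Successively for $t=1,2,\dots$, choose $r_t\in\N$ with
\begin{equation}\label{choice r}
3^t4^{-r_t}\Theta_{t-1}w_t\le\delta_t,
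\end{equation}
and put
$$
\Theta_t=3^{2t+1}2^{r_t+1}\Theta_{t-1},\qquad\eps_t=\frac{\delta_t}{(t+3)\Theta_tw_t}.
$$
Then choose an interval $J_t=\{m_t+1,\dots,m_t+r_t\}$, to the right of the earlier ones, with
\begin{equation}\label{choice m}
\Theta_tW_{j_t}(m_t)\le\delta_t .
\end{equation}
Define
$$
A_t=\prod_{l=1}^{r_t}\Big(1-\frac{x_{m_t+l}}l\Big),\qquad\text{so that}\qquad A_t^i=\prod_{l=1}^{r_t}\Big(1-\frac{i\,x_{m_t+l}}l\Big).
$$
We have $\|A_t^i\|=\binom{i+r_t}{r_t}\le2^{i+r_t}$. The number $\ev(A_t^i)=\prod_l(1-i/l)$ vanishes for $1\le i\le r_t$, and has modulus $\binom{i-1}{r_t}\le2^i$ for $i>r_t$. Thus
\begin{equation}\label{powers}
\|(A_t/8)^i\|\le2^{r_t}\quad(i\ge0),\qquad\big|\ev\big((A_t/8)^i\big)\big|\le4^{-r_t}\quad(i\ge1).
\end{equation}

Round $t$ consists of the following indices, in this order:
\begin{itemize}
\item $t$ passive indices $k(1,t),\dots,k(t,t)$;
\item for each $m\in J_{p(t)}$, two active indices of color $m$, with shifts $b_t$ and $0$;
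\item two passive indices, $n_t-1$ and $n_t$.
\end{itemize}
There are $j_t$ passive indices up to $n_t$. We write $N_t$ for the corresponding norm $N_\Pi$.

\medskip
{\it Step 2: Measures near $\pm a_p$.} For each $p$, apply Lemma \ref{lem tower} to $A_p$, with moduli $3^p,3^{p+1},\dots$ and accuracies $\eps_p,\eps_{p+1},\dots$. This determines the dimensions $M_{k(p,t)}$, $t\ge p$. Transfer the resulting functions and operators to $G$ by (\ref{transplant}), with $b=a_p$. For $t\ge p$ we obtain a measure $P_{p,t}$, involving only the variables indexed by $J_p$, and a symmetric measure $\sigma_{p,t}$ on $\pm a_p+G^{n_{p-1}}$ with $\|\sigma_{p,t}\|\le16$. With $\Pi=\{k(p,s):p\le s\le t\}$, Lemma \ref{lem tower} and (\ref{powers}) give
\begin{gather}
\|P_{p,t}\|_\Pi\le3^p2^{r_p+1},\qquad\|(\sigma_{p,t}-A_p)P_{p,t}\|_\Pi\le3^p\eps_t,\label{P1}\\
\|P_{p,t}-P_{p,t-1}\|_\Pi\le3^p\eps_t\qquad(p<t),\label{P2}\\
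\|\ev P_{t,t}-1\|_\Pi\le3^t(4^{-r_t}+\eps_t)\qquad(p=t).\label{P3}
\end{gather}
In (\ref{P3}), $\ev$ is applied to each coefficient of the measure.

\medskip
{\it Step 3: Measures near $\pm b_t$.} We choose the remaining dimensions round by round. Fix $t$, and write $p=p(t)$ and $r=r_p$. Let $k_l$ and $k'_l$ be the indices of round $t$ with color $m_p+l$ and shifts $b_t$ and $0$, respectively. Put
$$
\nu_t^0=\sum_{l=1}^r\frac{\nu_{k_l}}l\prod_{i<l}\Big(1-\frac{\nu_{k_i'}}i\Big).
$$
This is a symmetric measure on $\pm b_t+G^{n_{t-1}}$. If each $\nu_k$ is replaced by $x_{m(k)}$, the sum telescopes to $1-A_p$. Make these replacements one at a time and use (\ref{close}). We find measures $h_k$, for the active $k$ of round $t$, and a constant $c_p$ depending only on $p$, such that
\begin{equation}\label{nu}
\nu_t^0=1-A_p+\sum_kh_k(\nu_k-x_{m(k)}),\qquad\sum_k\|h_k\|\le c_p,\qquad\|\nu_t^0\|\le c_p .
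\end{equation}
By Proposition \ref{pro est}(2), we can take these $M_k$ even and so large that
\begin{equation}\label{defect}
c_pN_t\big((\nu_k-x_{m(k)})(X^T-X^{t-1})\big)\le\eps_t\qquad\text{for all }T\ge t,
\end{equation}
regardless of the later choices.

Put $C_p=4(17+c_p)$ and
$$
\rho_t=(1-\sigma_{p,t}-\nu_t^0)/C_p .
$$
Apply Lemma \ref{lem exact} to $\rho_t$, with $n=n_t-1$, $b=b_t$ and accuracy $\min(\eps_t,1/(4C_p))$. It determines $M_n$, and gives $\rho_t'$ and $K_t=1+\rho_tK_t'+K_t''$. The norms $\|K_t\|_{\{n\}}$ and $\|K_t'\|_{\{n\}}$ are at most $3^{t+1}$, and
\begin{equation}\label{relation}
\Big[1-\sigma_{p,t}-\big(\nu_t^0+C_p\Delta_n^{b_t}\big)-C_p(\rho_t-\rho_t')\Big]K_t=0 .
\end{equation}
Finally, let $\bK_0=1$ and
$$
\bK_t=\prod_{s\le t}P_{s,t}\prod_{s\le t}K_s .
$$
This measure is carried by $G_{n_t-1}$. Choose $M_{n_t}$ so that
\begin{equation}\label{spare}
\|\bK_t\|\,W_1/|Z_{n_t}|<2^{-t}.
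\end{equation}
All the data are now fixed. Define $E$-valued step functions
$$
D_t=\ev\big(\bK_t(X^t-X^{t-1})\big).
$$

\medskip
{\it Step 4: Boundedness.} Summation by parts gives
\begin{equation}\label{abel}
\sum_{t\le T}D_t=\ev X^T+\sum_{t\le T}\ev\big((\bK_t-\bK_{t-1})(X^T-X^{t-1})\big).
\end{equation}
Fix $t\le T$ and put $S=X^T-X^{t-1}$, so that $N_t(S)\le w_t$. The factors of $\bK_t$ have been estimated in norms $\|\cdot\|_\Pi$ with pairwise disjoint sets $\Pi$, and the product of these estimates is $\Theta_t$. We can therefore use (\ref{mixed}). Put $\zeta=\eps_t\Theta_tw_t$. We pass from $\bK_{t-1}$ to $\bK_t$ in three stages, and bound the change in $\ev(\bK S)$ in the supremum norm.

(a) Insert the factor $P_{t,t}$. Write $S=S'+S''$, where $S''$ collects the terms with $I\cap J_t\ne\emptyset$. By (\ref{choice m}) and Proposition \ref{pro est}(1), the change due to $S''$ is at most $\Theta_tN_t(S'')\le\delta_t$. The function $\bK_{t-1}S'$ involves no variable indexed by $J_t$. Hence
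$$
\ev\big((P_{t,t}-1)\bK_{t-1}S'\big)=\ev\big((\ev P_{t,t}-1)\bK_{t-1}S'\big).
$$
By (\ref{P3}) and (\ref{choice r}), this has norm at most $\delta_t+\zeta$.

(b) Replace $P_{s,t-1}$ by $P_{s,t}$ for $s=1,\dots,t-1$, one at a time. By (\ref{P2}) the total change is at most $(t-1)\zeta$.

(c) Insert the factor $K_t$. With $p=p(t)$, formula (\ref{nu}) gives
$$
K_t-1=K_t''+\frac1{C_p}K_t'(A_p-\sigma_{p,t})-\frac1{C_p}K_t'\sum_kh_k(\nu_k-x_{m(k)}).
$$
The first term contributes at most $\zeta$. So does the second, when $A_p-\sigma_{p,t}$ is combined with the factor $P_{p,t}$ by (\ref{P1}). So does the third, when $\nu_k-x_{m(k)}$ is applied to $S$ and (\ref{defect}) is used.

The total is at most $2\delta_t+(t+3)\zeta=3\delta_t$. By (\ref{abel}) and (\ref{close}),
\begin{equation}\label{bounded}
\Big\|\sum_{t\le T}D_t-\xi_\emptyset^T\Big\|_\infty\le\frac1{20}+\frac3{100}<\frac1{10}.
\end{equation}

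\medskip
{\it Step 5: Smoothing.} Let $z_k^*$ be the center of $Q_k$. Choose a product of Fej\'er kernels on $H_k$ that gives mass at least $1-2^{-k}/10$ to $z_k^*-Q_k$. Let $\Phi$ be the Borel probability on $G$ that is the product of these kernels, and put $f_t=\Phi*D_t$. This is a trigonometric polynomial whose degree in each circle variable is bounded independently of $t$. As the real measure $K_t$ commutes with $\ev$, the last assertion of Lemma \ref{lem exact} completes the proof of (2).

The function $\xi^T_\emptyset$ has norm at most $1$ and equals $\bv_T$ on $\prod_{k\le n_T}Q_k$. Hence $\|\Phi*\xi^T_\emptyset(z^*)-\bv_T\|\le1/5$, and (3) follows from (\ref{bounded}). By Proposition \ref{pro est}(3) and (\ref{spare}), the continuous function $z\mapsto\|f_t(z)\|_\infty$ on $H_{n_t}$ has integral less than $2^{-t}$. This gives (4).

For $T\ge t$, the measure $K_t$ is a factor of $\bK_T$. So the real measure in square brackets in (\ref{relation}) annihilates $f_T$, and hence every character in $\Gamma_T$. Given a nonempty open set $U$, choose $p$ with $a_p+G^{n_{p-1}}\subset U$, and put $C_U=c_p+C_p$. Given a nonempty open set $V$, choose $t$ with $p(t)=p$ and $b_t+G^{n_{t-1}}\subset V$. The measures
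$$
\sigma=\sigma_{p,t},\qquad\nu=\nu_t^0+C_p\Delta^{b_t}_{n_t-1},\qquad\mu=C_p(\rho_t-\rho_t')
$$
then satisfy the hypotheses of Proposition \ref{pro schur}. This proves (1).
\end{proof}

\subsection{The main theorems}
We now restrict the polynomials $f_t$ to a line in $G$. Call a circle factor {\it slow} if it belongs to some $H_{n_t}$, and {\it fast} otherwise. Let $\omega=(\omega_i)$ be a sequence of positive numbers, and consider the condition
\begin{equation}\label{fast}
\omega_i\ge2+3\sum_{j<i}d_j\omega_j .
\end{equation}

\begin{lemma}\label{lem line}
Assume that (\ref{fast}) holds for all $i$, or else that it holds for all fast $i$ and $d_i\omega_i\le2^{-i}$ for all slow $i$. Then $\Sigma=\{2\pi\gamma\cdot\omega:\gamma\in\Gamma\}$ is closed and discrete. For $z^0\in G$ and $\alpha\in\ell^\infty$, the functions
$$
\varphi^T_\alpha(s)=\sum_{t\le T}\langle f_t(z^0+s\omega),\alpha\rangle,\qquad s\in\R,
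$$
converge weak$^*$ to some $\varphi_\alpha\in L^\infty_\Sigma(\R)$, and
$$
\tfrac13\sup_T\|\varphi_\alpha^T\|_\infty\le\|\varphi_\alpha\|_\infty\le2\|\alpha\| .
$$
\end{lemma}
\begin{proof}
Let $\Omega_t$ be the sum of $d_j\omega_j$ over the circle factors of $G_{n_t}$. Then $\Omega_t$ increases to infinity, and $|\gamma\cdot\omega|\le\Omega_t$ on $\Gamma_t$. For $\gamma\in\Gamma_{t+1}$, consider the last nonzero coordinate in the first case, and the last nonzero fast coordinate in the second. Proposition \ref{pro torus}(2) and (\ref{fast}) give $|\gamma\cdot\omega|\ge2\Omega_t$. So $\Sigma$ is closed and discrete.

We have $\|\varphi^T_\alpha\|_\infty\le2\|\alpha\|$. If $\psi\in L^1(\R)$ has compact spectrum, then $\int\varphi^T_\alpha\psi$ is eventually constant. Such $\psi$ are dense, so the weak$^*$ limit exists, and its spectrum lies in $\Sigma$. Convolution with a de la Vall\'ee Poussin kernel of norm at most $3$ maps $\varphi_\alpha$ to $\varphi_\alpha^T$.
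\end{proof}

Observe also that, by Proposition \ref{pro torus}(3),
\begin{equation}\label{lower}
\sup_T\Big\|\sum_{t\le T}\langle f_t,\alpha\rangle\Big\|_{C(G)}\ge\frac12\|\alpha\| .
\end{equation}

\begin{theorem}\label{the circle}
There is a set $\Lambda\subset\Z$ such that $C_\Lambda(\T)$ has the Schur property and $L^\infty_\Lambda(\T)$ contains $\ell^\infty$. In particular, $C_\Lambda(\T)$ does not contain $c_0$, and $\Lambda$ is not a Rosenthal set.
\end{theorem}
\begin{proof}
Choose integers $\omega_i$ satisfying (\ref{fast}) for all $i$, with $\sum_i2\pi d_i\omega_i/\omega_{i+1}\le1/2$. Put $\Lambda=\{\gamma\cdot\omega:\gamma\in\Gamma\}$.

Given $z\in\T^\N$, choose successively $s_i$ with $|s_i|\le1/(2\omega_i)$ and $\omega_i(s_1+\dots+s_i)=z_i$ in $\T$. For $s=\sum s_i$, the distance from $\omega_is$ to $z_i$ is at most $\omega_i/\omega_{i+1}$. If $P$ is a trigonometric polynomial with spectrum in $\Gamma$, Bernstein's inequality in each variable gives $|P(z)-P(s\omega)|\le\frac12\|P\|_\infty$. Therefore
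\begin{equation}\label{iso}
\tfrac12\|P\|_\infty\le\sup_s|P(s\omega)|\le\|P\|_\infty .
\end{equation}
So $C_\Lambda(\T)$ is isomorphic to $C_\Gamma(G)$, and has the Schur property.

Apply Lemma \ref{lem line} with $z^0=0$. The functions $\varphi_\alpha$ have period $1$ and belong to $L^\infty_\Lambda(\T)$. By (\ref{lower}) and (\ref{iso}),
$$
\tfrac1{12}\|\alpha\|\le\|\varphi_\alpha\|_\infty\le2\|\alpha\| .
$$
Thus $L^\infty_\Lambda(\T)$ contains $\ell^\infty$. Being nonseparable, it differs from $C_\Lambda(\T)$.
\end{proof}

\begin{theorem}\label{the line}
There is a closed discrete set $\Sigma\subset\R$ such that $BUC_\Sigma(\R)$ has the Schur property and $BC_\Sigma(\R)$ contains $\ell^\infty$. In particular, the space of almost periodic functions with spectrum in $\Sigma$ does not contain $c_0$, and yet some bounded continuous function with spectrum in $\Sigma$ is not almost periodic.
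\end{theorem}
\begin{proof}
Choose $z^0\in G$ whose component in $H_{n_t}$ lies in $O_t$ for every $t$. Choose rationally independent numbers $\omega_i$ satisfying the second alternative of Lemma \ref{lem line}. Take the slow ones so small that the component of $z^0+s\omega$ in $H_{n_t}$ stays in $O_t$ for $|s|\le t$. By Proposition \ref{pro torus}(4), $\varphi_\alpha^T$ converges uniformly on bounded intervals. Hence $\varphi_\alpha\in BC_\Sigma(\R)$.

By Kronecker's theorem the line $z^0+s\omega$ is dense in $G$. So (\ref{lower}) gives $\|\varphi_\alpha\|_\infty\ge\|\alpha\|/6$. Moreover, restriction to this line is an isometry of $C_\Gamma(G)$ onto the closed span of the functions $e^{i\xi s}$, $\xi\in\Sigma$. This span is all of $BUC_\Sigma(\R)$. Indeed, a function in that space is the uniform limit of its convolutions with Fej\'er kernels, and these are bounded functions with finite spectrum, hence trigonometric polynomials. Thus $BUC_\Sigma(\R)$ is a separable Schur space, and the theorem follows.
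\end{proof}

\begin{remark}
Theorem \ref{the circle} also shows that $L^\infty_\Lambda(\T)$ may contain $c_0$ when $C_\Lambda(\T)$ does not. It does not decide whether $\Lambda$ is a Rosenthal set under the stronger assumption that $L^\infty_\Lambda(\T)$ itself does not contain $c_0$.
\end{remark}

\section{Applications to Evolution Equations}
Consider the equation
\begin{equation}\label{eq}
u'(t)=\mathcal Au(t),\qquad t\in\R,
\end{equation}
where $\mathcal A$ generates a $C_0$-group on a Banach space $\X$. Its mild solutions are the orbits of the group. We equip spaces of bounded solutions with the supremum norm.

\begin{corollary}
There is a $C_0$-group of at most linear growth, whose generator has discrete spectrum, such that the bounded uniformly continuous mild solutions of (\ref{eq}) form a Schur space, while the bounded mild solutions form a space containing $\ell^\infty$.
\end{corollary}
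\begin{proof}
Let $\Sigma$ be as in Theorem \ref{the line}. Let $\X$ consist of the continuous functions $f$ with spectrum in $\Sigma$ and $f(s)=o(|s|)$ at infinity, with norm $\sup_s|f(s)|/(1+|s|)$. The translations form a $C_0$-group on $\X$ with $\|\tau_t\|\le1+|t|$, so $\sigma(\mathcal A)\subset i\R$.

Let $\xi\notin\Sigma$. Choose a Schwartz function $\psi$ with $\int\psi=1$ such that $e^{i\xi s}\psi(s)$ has compact spectrum disjoint from $\Sigma$. Convolution with the rapidly decreasing function
$$
e^{i\xi s}\Big(1_{(0,\infty)}(s)-\int_{-\infty}^s\psi\Big)
$$
is a bounded inverse of $\mathcal A-i\xi$. Hence $\sigma(\mathcal A)\subset i\Sigma$.

Finally, $\sup_t\|\tau_tf\|_\X=\|f\|_\infty$. Applying this to $f$ and to $\tau_hf-f$, we see that the two spaces of solutions are isometric to $BUC_\Sigma(\R)$ and $BC_\Sigma(\R)$, respectively.
\end{proof}

\begin{corollary}
Let $\Lambda$ be as in Theorem \ref{the circle}, and let $\mathcal A$ generate the translations on the Schur space $\X=C_\Lambda(\T)$. Then (\ref{eq}) has a periodic Lipschitz mild solution that is nowhere differentiable. In particular, $C_\Lambda(\T)$ fails the Radon--Nikod\'ym property.
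\end{corollary}
\begin{proof}
Take $f\in L^\infty_\Lambda(\T)\setminus C_\Lambda(\T)$ with mean zero, and let $F\in\X$ be its primitive with mean zero. The orbit $t\mapsto\tau_tF$ is Lipschitz. If it were differentiable at one point, then $F$ would lie in the domain of $\mathcal A$, and $f=F'$ would be continuous. The last assertion holds because Lipschitz curves in a space with the Radon--Nikod\'ym property are differentiable almost everywhere.
\end{proof}

\end{document}
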